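\documentclass{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Ell}{\mathrm{Ell}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gap}{gap}

\title{\textbf{The exact set of Gini's gamma matrices}}
\author{Claude}
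\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, in every dimension, the matrices that occur as matrices of
pairwise Gini's gamma. This answers a compatibility question of Hofert and
Koike, which was open already for three variables. Every such matrix is
attained by a copula that spreads its mass along diagonals of the boxes of a
grid, and the size of the grid is bounded in terms of the dimension alone.
Compatibility is therefore equivalent to the solvability of an explicit finite
system of linear and bilinear conditions, and the compatible set is
semialgebraic. For three variables we solve this system: a matrix is compatible
if and only if it satisfies one linear and one square-root inequality. From
dimension three on, the compatible set is not a polytope and lies strictly
between the sets of Kendall and Pearson correlation matrices. The proofs treat
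the magnitudes of the centred ranks as a multi-marginal transport problem. An
exchange argument bounds the number of breakpoints of an optimizer, and
piecewise linear Kantorovich potentials identify the boundary in dimension
three.
\end{abstract}

\section{Introduction}\label{sec:intro}

The dependence among several random variables is often specified by a matrix of
pairwise rank correlations. The entries of such a matrix constrain one another,
so one needs to know which matrices belong to some joint distribution, and how
to construct that distribution. This is the \emph{compatibility problem},
raised for Spearman's rho in \cite{EMS}. We solve it for Gini's gamma.

For a pair $(U_1,U_2)$ of standard uniform random variables, Gini's gamma is
\begin{equation}\label{eq:gamma}
 \gamma(U_1,U_2)=2\,\E\bigl[|U_1+U_2-1|-|U_1-U_2|\bigr];
\end{equation}
see \cite{GNB} for a survey. Given a $d$-dimensional copula $C$ and $U\sim C$,
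let $\Gamma(C)$ be the matrix with entries $\gamma(U_i,U_j)$. Our object is the
compatible set
\[
 \G_d\coloneqq\{\Gamma(C): C\text{ is a $d$-dimensional copula}\},\qquad d\ge2.
\]

Two classical sets serve as benchmarks. The \emph{elliptope} $\Ell_d$ consists
of all correlation matrices. The \emph{cut polytope} $\Cut_d$ is the convex
hull of the matrices $\epsilon\epsilon^\top$ with $\epsilon\in\{-1,1\}^d$.
Table~\ref{tab:literature} summarizes what is known for the classical measures
of concordance. Hofert and Koike \cite[Appendix~B]{HK} singled out Kendall's
tau and Gini's gamma as the cases not covered by their methods. The first was
settled in \cite{MNS}. For the second, Koike and Hofert \cite{KH} wrote gamma
as a mixture of correlations of three-point variables and obtained the bounds
\begin{equation}\label{eq:known}
 \Cut_d\subseteq\G_d\subseteq\Ell_d .
\end{equation}
To our knowledge these are the best bounds available, and $\G_d$ has not been
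determined for any $d\ge3$.

\begin{table}[ht]
\centering\small
\caption{Compatible sets of the classical measures of concordance.}
\label{tab:literature}
\begin{tabular}{@{}lll@{}}
\toprule
Coefficient & Reference & Compatible set\\
\midrule
Blomqvist's beta & \cite{HK} & Equal to $\Cut_d$.\\
Kendall's tau & \cite{MNS} & Equal to $\Cut_d$.\\
Spearman's rho & \cite{DL,WWW,WZ} & Equal to $\Ell_d$ if and only if $d\le9$.\\
Gini's gamma & \cite{KH} & Between $\Cut_d$ and $\Ell_d$.\\
Gini's gamma & This paper & Finite criterion for all $d$, closed form for $d=3$.\\
\bottomrule
\end{tabular}
\end{table}

Our first theorem replaces the search over all copulas by a finite one.

\begin{theorem}[Compatibility in every dimension]\label{thm:main}
Let $d\ge2$ and $N=d^2\,5^{d^2}$. A symmetric $d\times d$ matrix $\Gamma$ with
unit diagonal belongs to $\G_d$ if and only if there are numbers
$0=t_0\le t_1\le\dots\le t_N=1$ and a random vector $(S,K)$ with values in
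$\{-1,1\}^d\times\{1,\dots,N\}^d$ such that
\begin{align}
 \PP(K_i=k)&=t_k-t_{k-1}&&\text{for all }i,k,\label{eq:margins}\\
 \Gamma_{ij}&=\E\bigl[S_iS_j\,(t_{K_{ij}-1}+t_{K_{ij}})\bigr]
 &&\text{for all }i<j,\label{eq:entries}
\end{align}
where $K_{ij}=\min(K_i,K_j)$. In that case, the grid copula of
Definition~\ref{def:grid} attains $\Gamma$. Consequently, $\G_d$ is a compact,
convex, semialgebraic set, and membership of a rational matrix in $\G_d$ is
decidable.
\end{theorem}

The unknowns in \eqref{eq:margins}--\eqref{eq:entries} are the $t_k$ and the
finitely many probabilities of $(S,K)$. With $N$ replaced by $1$, the same
system describes $\Cut_d$. Thus the Kendall matrices form the first level of a
hierarchy that reaches $\G_d$ after finitely many steps. We do not claim that
our value of $N$ is optimal, and for $d\ge4$ we do not eliminate the unknowns.
For $d=3$ we do. Put
\begin{equation}\label{eq:psi}
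 \psi(y)=\begin{cases}
 \dfrac{58-28y+4\sqrt{2-7y}}{49},& y\le 2/9,\\[2mm]
 4/3-y,& y\ge 2/9.
 \end{cases}
\end{equation}

\begin{theorem}[The exact set in dimension three]\label{thm:three}
Let $\Gamma$ be a symmetric $3\times3$ matrix with unit diagonal. Let
$|x_1|\le x_2\le x_3$ be the absolute values of
$\Gamma_{12},\Gamma_{13},\Gamma_{23}$ in increasing order, where $x_1$ is taken
positive if $\Gamma_{12}\Gamma_{13}\Gamma_{23}<0$ and nonpositive otherwise.
Then $\Gamma\in\G_3$ if and only if
\begin{equation}\label{eq:three}
 x_1+x_2+2x_3\le2\qquad\text{and}\qquad x_2+x_3\le\psi(x_1).
\end{equation}
Moreover, $\G_3$ is the convex hull of $24$ parabolic arcs, and each of its
elements is attained by a grid copula with three cells.
\end{theorem}

Both proofs work with the signs $S_i$ and magnitudes $A_i$ of the centred ranks
$2U_i-1$. The magnitudes are uniform on $[0,1]$, and
\begin{equation}\label{eq:layer}
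 \gamma(U_i,U_j)=2\,\E[S_iS_j\min(A_i,A_j)]
 =2\int_0^1\E[Z_i(t)Z_j(t)]\de t,
 \qquad Z_i(t)=S_i\one\{A_i>t\}.
\end{equation}
The first identity is due to Ansari, Rockel and Steinma\ss{}l
\cite[Lemma~3.1]{ARS}, and the second is the mixture representation of
\cite{KH}. Maximizing a linear function of $\Gamma(C)$ thus amounts to
maximizing the integral of a \emph{profile} $t\mapsto\E Q(Z(t))$, where $Q$ is
a quadratic form. As $t$ grows, the coordinates of $Z(t)$ drop to zero, each at
rate one. The possible rates of the transitions of $Z$ lie in a fixed polytope.
We show that an optimal profile is concave and that each of its slopes comes
from a vertex of this polytope. It therefore has boundedly many pieces.
Finiteness theorems of this type are known for separated continuous linear
programs \cite{Pullan,Weiss}. Our argument is direct and does not use them.

In dimension three, the optimal profiles needed for the curved part of the
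boundary have breakpoints at $s$ and $1-2s$, for a parameter $s\in[0,1/3]$. We
certify them by Kantorovich potentials assembled piece by piece along the
magnitude axis, a technique used in \cite{ARS} for the bivariate rho--gamma
region.

Several sharp statements follow. Both inclusions in \eqref{eq:known} are strict
for $d\ge3$. For odd $d$, the smallest gamma that $d$ variables can share in
all pairs is $-(d+1)/d^2$. Linear optimization over $\G_d$ is NP-hard when $d$
is part of the input, but a uniform grid with $n$ cells approximates $\G_d$
within $1/n^2$ in every dimension. The bound on the number of cells also holds
for the generalized Gini's gamma of \cite{KH} and for Spearman's footrule.

Section~\ref{sec:param} defines the attaining copulas and states the
consequences. Section~\ref{sec:profiles} develops the exchange argument.
Section~\ref{sec:proofs} constructs the dual potentials and proves the two
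theorems and their consequences.

\section{Grid copulas, the boundary curve and consequences}\label{sec:param}

\subsection{Grid copulas}

The following copulas are a signed variant of the checkmin copulas of
Mikusi\'nski and Taylor \cite{MT}, on a grid that need not be uniform.

\begin{definition}[Grid copulas]\label{def:grid}
Let $0=t_0\le\dots\le t_n=1$, and let $(S,K)$ take values in
$\{-1,1\}^d\times\{1,\dots,n\}^d$ and satisfy \eqref{eq:margins}. Let $V$ be
standard uniform and $\varepsilon$ a fair sign, with $V$, $\varepsilon$ and
$(S,K)$ independent. Put
\begin{equation}\label{eq:grid}
 A_i=t_{K_i-1}+V\,(t_{K_i}-t_{K_i-1}),\qquad U_i=\frac{1+\varepsilon S_iA_i}{2}.
\end{equation}
We call the law of $(A,S)$ a \emph{grid coupling} and the distribution function
of $U$ a \emph{grid copula} with $n$ cells.
\end{definition}

By \eqref{eq:margins}, each $A_i$ is uniform, and hence so is each $U_i$. Since
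all coordinates use the same $V$, the minimum of $A_i$ and $A_j$ is
conditionally uniform on the cell with index $K_{ij}$. So \eqref{eq:layer}
shows that the gamma matrix of a grid copula is given by \eqref{eq:entries}.
Cells of length zero are allowed, so a grid copula with $n$ cells is also one
with $n+1$ cells.

\subsection{The boundary curve in dimension three}\label{sec:curve}

We represent a $3\times3$ matrix by the vector
$-(\Gamma_{23},\Gamma_{13},\Gamma_{12})$ and write $\X\subset\R^3$ for the
image of $\G_3$. Relabelling the variables permutes the coordinates of this
vector. Replacing $U_i$ by $1-U_i$ changes the signs of two coordinates. These
operations generate a group $H$ of $24$ orthogonal maps that preserves $\X$.
Call $x\in\R^3$ \emph{ordered} if $|x_1|\le x_2\le x_3$. Every $H$-orbit
contains exactly one ordered vector, and this is the vector $x$ in
Theorem~\ref{thm:three}.

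For $0\le s\le1/3$, let $C_s$ be the grid copula with grid $(0,s,1-2s,1)$ and
the following law of $(S,K)$. The last column lists the corresponding value of
the integrand in \eqref{eq:entries}, written as a vector as above.
\begin{equation}\label{eq:extremizer}
\begin{array}{cccc}
\text{probability}&K&S&\text{contribution}\\ \hline
s&(1,3,3)&(1,-1,1)&(2-2s,\,-s,\,s)\\
s&(3,1,3)&(1,-1,-1)&(-s,\,2-2s,\,s)\\
s&(3,3,1)&(1,-1,-1)&(-s,\,s,\,2-2s)\\
1-3s&(2,2,2)&(1,-1,-1)&(1-s)\,(-1,1,1)
\end{array}
\end{equation}
Each $K_i$ takes the values $1,2,3$ with probabilities $s,1-3s,2s$, as
\eqref{eq:margins} requires. Averaging the last column shows that $C_s$ attains
the point
\begin{equation}\label{eq:p}
 p(s)=\bigl(-1+6s-7s^2,\ \ 1-2s+s^2,\ \ 1-2s+3s^2\bigr)\in\X .
\end{equation}
This point is ordered, because $p_3-p_2=2s^2$, $p_2-p_1=2(1-2s)^2$ and
$p_2+p_1=2s(2-3s)$. The arcs in Theorem~\ref{thm:three} are the images of
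$p([0,1/3])$ under $H$. The coordinate $p_1$ increases strictly from $-1$ to
$2/9$, and $2-7p_1(s)=(3-7s)^2$. Hence
\begin{equation}\label{eq:psi-p}
 \psi(p_1(s))=2-4s+4s^2=p_2(s)+p_3(s),\qquad
 p_1(s)+\psi(p_1(s))=1+2s-3s^2 .
\end{equation}

\subsection{Four consequences}

The first consequence locates $\G_d$ between the known bounds.

\begin{corollary}[Position and volume]\label{cor:position}
For $d\ge3$, we have $\Cut_d\subsetneq\G_d\subsetneq\Ell_d$, and $\G_d$ is not
a polytope. The volume of $\G_3$ in the three off-diagonal coordinates is
$4792/1215=3.944\ldots$.
\end{corollary}

For comparison, $\Cut_3$ has volume $8/3$ and $\Ell_3$ has volume $\pi^2/2$.
The next result is an analogue of the gap inequalities for the cut polytope
\cite{LP}. For $v\in\R^d$, write
$\gap(v)=\min_{\epsilon\in\{-1,1\}^d}|\langle v,\epsilon\rangle|$.

\begin{proposition}[Gap inequalities]\label{prop:gap}
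If $\Gamma\in\G_d$ and $v\in\R^d$ has $k\ge1$ nonzero entries, then
\begin{equation}\label{eq:gap}
 v^\top\Gamma v\ge\gap(v)^2/k .
\end{equation}
The matrix with unit diagonal and all other entries equal to $g$ lies in $\G_d$
if and only if $g_d\le g\le1$, where $g_d=-1/(d-1)$ for even $d$ and
$g_d=-(d+1)/d^2$ for odd $d$. Minimizing a linear function over $\G_d$ is
NP-hard when $d$ is part of the input.
\end{proposition}

Let $n_d$ be the least $n$ such that every element of $\G_d$ is attained by a
grid copula with $n$ cells. This number grows with $d$, whereas the number of
cells needed for a given accuracy does not.

\begin{proposition}[Number of cells]\label{prop:cells}
\begin{enumerate}[(i)]
\item We have $2\lfloor d/3\rfloor+1\le n_d\le d^2\,5^{d^2}$ and $n_3=3$.
\item Let $\mathcal P_{d,n}\subseteq\G_d$ be the polytope of matrices attained
on the uniform grid $t_k=k/n$. For each $\Gamma\in\G_d$ there is
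$\Gamma'\in\mathcal P_{d,n}$ with
$\max_{i,j}|\Gamma_{ij}-\Gamma'_{ij}|\le1/n^2$.
\end{enumerate}
\end{proposition}

Finally, by \cite[Theorem~3]{KH}, the generalized Gini's gammas are the
coefficients
\[
 \gamma_\nu(U_i,U_j)=\int_{(0,1/2]}\frac{\E[Z_i(1-2q)Z_j(1-2q)]}{2q}\,\nu(\mathrm dq),
\]
where $\nu$ is a probability measure on $(0,1/2]$. Spearman's footrule is
$1-3\,\E|U_i-U_j|$.

\begin{proposition}[Related coefficients]\label{prop:related}
Let $\kappa$ be a generalized Gini's gamma or Spearman's footrule. Every matrix
of pairwise values of $\kappa$ of a $d$-dimensional copula is attained by a
grid copula with $d^2\,5^{d^2}$ cells.
\end{proposition}

These four results are proved in Section~\ref{sec:consequences}.

\section{Signed couplings and their profiles}\label{sec:profiles}

In this section we pass from copulas to couplings of magnitudes, describe two
ways of modifying such a coupling, and show that every profile lies below one
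with boundedly many linear pieces.

\subsection{From copulas to signed couplings}

A \emph{signed coupling} is the law of a random vector $(A,S)$ in
$[0,1]^d\times\{-1,1\}^d$ such that every $A_i$ is uniform. No condition is
imposed on the signs. Define $Z(t)\in\{-1,0,1\}^d$ as in \eqref{eq:layer}. The
next lemma is the multivariate form of \cite[Lemma~3.1]{ARS}.

\begin{lemma}[Representation]\label{lem:rep}
The set $\G_d$ consists exactly of the matrices
\[
 2\int_0^1\E\bigl[Z(t)Z(t)^\top\bigr]\de t
\]
as $(A,S)$ ranges over the signed couplings.
\end{lemma}

\begin{proof}
Let $U\sim C$ and $X_i=2U_i-1$. Then $A_i=|X_i|$ and $S_i=\sgn X_i$ define a
signed coupling. By \eqref{eq:gamma},
\[
 \gamma(U_i,U_j)=\E\bigl[|X_i+X_j|-|X_i-X_j|\bigr]=2\,\E[S_iS_j\min(A_i,A_j)].
\]
Since $\int_0^1Z_i(t)Z_j(t)\de t=S_iS_j\min(A_i,A_j)$, this proves
\eqref{eq:layer}. Conversely, take a signed coupling and an independent fair
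sign $\varepsilon$. The variables $U_i=(1+\varepsilon S_iA_i)/2$ are uniform.
Their centred versions have magnitudes $A_i$ and signs $\varepsilon S_i$, and
$\varepsilon$ cancels in \eqref{eq:layer}.
\end{proof}

For a function $Q\colon\{-1,0,1\}^d\to\R$, the \emph{$Q$-profile} of a signed
coupling is
\[
 \varphi_Q(t)=\E\,Q(Z(t)),\qquad 0\le t\le1 .
\]
It is Lipschitz, because $\PP(Z(a)\ne Z(b))\le d\,|b-a|$. For real weights
$w=(w_{ij})_{i<j}$, Lemma~\ref{lem:rep} gives
\begin{equation}\label{eq:objective}
 \sum_{i<j}w_{ij}\Gamma_{ij}=2\int_0^1\varphi_{Q_w}(t)\de t,\qquad
 Q_w(z)=\sum_{i<j}w_{ij}z_iz_j .
\end{equation}

The signed couplings form a convex and weakly compact set. For fixed $t$, the
value $\varphi_Q(t)$ is an affine and weakly continuous function of the
coupling. Indeed, $Q(Z(t))$ is a bounded function of $(A,S)$ that is continuous
outside the null set $\bigcup_i\{A_i=t\}$. By dominated convergence,
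$\int_0^1\varphi_Q$ is weakly continuous as well. In particular, $\G_d$ is
compact and convex.

\subsection{Interpolation and rescheduling}

\begin{lemma}[Interpolation]\label{lem:interpolation}
Fix a signed coupling and a grid $0=t_0<\dots<t_n=1$. There is a grid coupling
on this grid whose $Q$-profile is, for every $Q$, the piecewise linear
interpolant of $\varphi_Q$ at $t_0,\dots,t_n$.
\end{lemma}

\begin{proof}
Set $K_i=k$ when $A_i\in(t_{k-1},t_k]$. Keep $S$, and define new magnitudes by
\eqref{eq:grid}. Let $t=(1-\vartheta)t_{k-1}+\vartheta t_k$ with
$0\le\vartheta\le1$. Almost surely, the new state at level $t$ equals
$Z(t_{k-1})$ if $V>\vartheta$ and $Z(t_k)$ otherwise. The new profile at $t$ is
therefore $(1-\vartheta)\varphi_Q(t_{k-1})+\vartheta\varphi_Q(t_k)$.
\end{proof}

The second modification changes the order in which coordinates drop to zero
within an interval. A \emph{transition} is a pair $e=(z,z')$ of distinct
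elements of $\{-1,0,1\}^d$ with $z_i'\in\{z_i,0\}$ for all $i$. Write
$B(e)=\{i:z_i'\ne z_i\}$, and let $\T$ be the set of transitions, so that
$|\T|=5^d-3^d$. Define
\[
 \mathcal R=\Bigl\{r\in[0,\infty)^{\T}:\ \sum_{e:\,i\in B(e)}r_e=1
 \text{ for }i=1,\dots,d\Bigr\},\qquad
 \sigma(r)=\sum_{e=(z,z')\in\T}r_e\{Q(z')-Q(z)\}.
\]
Each $B(e)$ is nonempty, so $\mathcal R$ is bounded and hence a polytope. It is
defined by nonnegativity and $d$ equations. A vertex thus has at most $d$
nonzero coordinates and is determined by its support. It follows that the set
\[
 \Sigma_Q=\{\sigma(r):r\text{ is a vertex of }\mathcal R\}
\]
has at most $|\T|^d\le5^{d^2}$ elements.

Given a signed coupling and $0\le a<b\le1$, define its \emph{rate vector} on
$(a,b]$ by
\[
 r_e=\frac{\PP\bigl((Z(a),Z(b))=e\bigr)}{b-a},\qquad e\in\T .
\]
Since $\PP(a<A_i\le b)=b-a$ for each $i$, we have $r\in\mathcal R$. Moreover,
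$\sigma(r)$ is the slope of the chord of $\varphi_Q$ over $[a,b]$.

\begin{lemma}[Rescheduling]\label{lem:reschedule}
Suppose that the rate vector on $(a,b]$ can be written as
$r=\theta r'+(1-\theta)r''$ with $r',r''\in\mathcal R$ and $0<\theta<1$. Put
$c=a+\theta(b-a)$. There is a signed coupling whose $Q$-profile equals
$\varphi_Q$ outside $(a,b)$, is affine with slope $\sigma(r')$ on $[a,c]$, and
is affine with slope $\sigma(r'')$ on $[c,b]$.
\end{lemma}

\begin{proof}
Let $E=(Z(a),Z(b))$. For $e\in\T$ with $r_e>0$, draw on the event $\{E=e\}$ a
variable $T$, conditionally independent of $(A,S)$, with density
\[
 \frac{r'_e}{(b-a)r_e}\ \text{ on }(a,c],\qquad
 \frac{r''_e}{(b-a)r_e}\ \text{ on }(c,b].
\]
This density has total mass $\{\theta r_e'+(1-\theta)r_e''\}/r_e=1$. If
$r_e=0$, then $r'_e=r''_e=0$. So for every $e\in\T$, the measure
$\PP(E=e,T\in\mathrm dt)$ has density $r'_e$ on $(a,c]$ and $r''_e$ on $(c,b]$.

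Replace every magnitude that lies in $(a,b]$ by $T$, and keep the other
magnitudes and all signs. On $\{E=e\}$, the replaced coordinates are those in
$B(e)$. The new $i$th magnitude therefore has density
$\sum_{e:\,i\in B(e)}r'_e=1$ on $(a,c]$, and likewise density $1$ on $(c,b]$.
Its law elsewhere is unchanged, so we have obtained a signed coupling.

The state at a level outside $(a,b)$ is almost surely unchanged. For
$t\in[a,b]$ and $E\in\T$, the new state is $Z(a)$ if $T>t$ and $Z(b)$ if
$T\le t$. The new profile at $t$ is thus
\[
 \varphi_Q(a)+\sum_{e=(z,z')\in\T}\PP(E=e,T\le t)\{Q(z')-Q(z)\},
\]
which has the stated slopes.
\end{proof}

\subsection{Domination by a grid coupling}

The following proposition is the main step towards Theorem~\ref{thm:main}.

\begin{proposition}[Domination]\label{prop:domination}
For every function $Q$ and every signed coupling, there is a grid coupling with
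at most $5^{d^2}$ cells whose $Q$-profile is concave and is at least
$\varphi_Q$ on all of $[0,1]$.
\end{proposition}

\begin{proof}
The signed couplings whose $Q$-profile is at least $\varphi_Q$ form a nonempty
weakly compact set. Choose one that maximizes the integral of the profile, and
call its profile $f$. Since profiles are continuous,
\begin{equation}\label{eq:maximal}
 \text{no $Q$-profile is at least $f$ everywhere and larger than $f$ somewhere.}
\end{equation}

\emph{Concavity.}
If the continuous function $f$ were not concave, there would be $a<b$ such that
$f$ lies strictly below its chord throughout $(a,b)$.
Lemma~\ref{lem:reschedule} with $r'=r''=r$ replaces $f$ by this chord, which
contradicts \eqref{eq:maximal}. So $f$ is concave. Its right derivative $f'_+$
is finite, nonincreasing and right-continuous on $[0,1)$.

\emph{The slopes.}
Suppose that $\sigma_0=f'_+(a)\notin\Sigma_Q$ for some $a\in[0,1)$. Choose
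$\eta>0$ such that $J=[\sigma_0-\eta,\sigma_0]$ does not meet $\Sigma_Q$. Then
choose $b\in(a,1)$ such that $f'_+$ takes values in $J$ on $[a,b]$. The rate
vector $r$ on $(a,b]$ satisfies $\sigma(r)\in J$.

Write $r$ as a convex combination of vertices of $\mathcal R$. The value of
$\sigma$ at each vertex lies either above or below $J$. Both kinds occur with
positive weight, because $\sigma$ is linear and $\sigma(r)\in J$. Grouping the
vertices accordingly gives $r=\theta r'+(1-\theta)r''$ with $0<\theta<1$,
$r',r''\in\mathcal R$ and
\[
 \sigma(r')>\sigma_0,\qquad \sigma(r'')<\sigma_0-\eta .
\]
The profile $\tilde f$ supplied by Lemma~\ref{lem:reschedule} agrees with $f$
outside $(a,b)$ and satisfies
\begin{align*}
 \tilde f(t)&=f(a)+\sigma(r')(t-a)>f(a)+\sigma_0(t-a)\ge f(t),&&a<t\le c,\\
 \tilde f(t)&=f(b)-\sigma(r'')(b-t)>f(b)-(\sigma_0-\eta)(b-t)\ge f(t),&&c\le t<b.
\end{align*}
This again contradicts \eqref{eq:maximal}.

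\emph{The grid.}
We have shown that the nonincreasing function $f'_+$ takes all its values in
$\Sigma_Q$. Hence $f$ is piecewise affine with at most $|\Sigma_Q|\le5^{d^2}$
pieces. Lemma~\ref{lem:interpolation}, applied to the breakpoints of $f$, gives
a grid coupling with profile $f$.
\end{proof}

\section{Dual potentials and proofs of the main results}\label{sec:proofs}

\subsection{The potentials in dimension three}

Two kinds of inequalities bound $\X$. The first holds level by level.

\begin{lemma}[The linear inequality]\label{lem:linear}
Every $x\in\X$ satisfies $x_1+x_2+2x_3\le2$.
\end{lemma}

\begin{proof}
For $z\in\{-1,0,1\}^3$, the sum $z_1+z_2$ is an integer and $|z_3|\le1$. Hence
$(z_1+z_2)(z_1+z_2+z_3)\ge0$. Substituting $z=Z(t)$ and applying
Lemma~\ref{lem:rep} gives $2+2\Gamma_{12}+\Gamma_{13}+\Gamma_{23}\ge0$.
\end{proof}

The second kind uses the fact that the signs are the same at all levels. Fix
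$s\in[0,1/3]$ and put
\[
 u=\frac{2-4s}{3-7s}\in[2/3,1],\qquad Q(z)=-u\,z_2z_3-z_1z_3-z_1z_2 .
\]
Since $3u-2=2s/(3-7s)$, this choice of $u$ gives
\begin{equation}\label{eq:matching}
 us=(3u-2)(1-2s).
\end{equation}

\begin{lemma}[Supporting inequalities]\label{lem:support}
Every $x\in\X$ satisfies
\begin{equation}\label{eq:support}
 ux_1+x_2+x_3\le up_1(s)+p_2(s)+p_3(s).
\end{equation}
If $0<s<1/3$, then the $Q$-profile of any signed coupling that attains equality
has corners at $s$ and at $1-2s$.
\end{lemma}

\begin{proof}
By \eqref{eq:objective}, the left side of \eqref{eq:support} equals
$2\,\E\int_0^1Q(Z(t))\de t$. Let $I_1=[0,s)$, $I_2=[s,1-2s)$ and
$I_3=[1-2s,1)$. Define nonnegative step functions by
\[
\begin{array}{c|ccc}
 &I_1&I_2&I_3\\ \hline
 \lambda_1&0&u&1-u/2\\
 \lambda_2=\lambda_3&1-u&1-u&u/2
\end{array}
\]
and potentials $f_i(y)=\int_0^y\lambda_i(t)\de t$. We claim that, for all
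values of $(A,S)$,
\begin{equation}\label{eq:dual}
 \int_0^1Q(Z(t))\de t\le us+f_1(A_1)+f_2(A_2)+f_3(A_3).
\end{equation}
With $L(z,t)=Q(z)-\sum_i\lambda_i(t)|z_i|$, the claim reads
$\int_0^1L(Z(t),t)\de t\le us$.

\emph{Feasibility.}
The states with $Q(z)>0$ fall into four classes. Their values of $Q$, and of
$L$ on the three intervals, are as follows.
\[
\begin{array}{cl|c|ccc}
 &\text{state}&Q&I_1&I_2&I_3\\ \hline
 \text{(a)}&z_2=z_3=-z_1\ne0&2-u&u&0&1-3u/2\\
 \text{(b)}&z_2=-z_3\ne0,\ z_1\ne0&u&3u-2&2u-2&u/2-1\\
 \text{(c)}&z_2=-z_3\ne0,\ z_1=0&u&3u-2&3u-2&0\\
 \text{(d)}&\{z_2,z_3\}=\{0,-z_1\},\ z_1\ne0&1&u&0&0
\end{array}
\]
Every other state has $Q\le0$ and therefore $L\le0$. The zero state has $L=0$.

Let $F=\{S_2=-S_3,\ A_1<\min(A_2,A_3)\}$. On $F$, the path $Z$ is first in
class (b), then in class (c), and afterwards has at most one nonzero
coordinate. Outside $F$, it never enters class (c). As $2/3\le u\le1$, the
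table shows that, for $0\le t<1$,
\begin{equation}\label{eq:pointwise}
 L(Z(t),t)\le
 \begin{cases}
 (3u-2)\,\one\{t<1-2s\}&\text{on }F,\\
 u\,\one\{t<s\}&\text{outside }F.
 \end{cases}
\end{equation}
By \eqref{eq:matching}, both bounds have integral $us$. This proves
\eqref{eq:dual}.

\emph{Contact.}
Consider the four rows of \eqref{eq:extremizer}. In the first row, $F$ occurs
almost surely. The state is in class (b) or (c) on $I_1$, in class (c) on
$I_2$, and in class (c) or zero on $I_3$. In the other three rows, $F$ does not
occur. In the second and third rows, the state is in class (a) or (d) on $I_1$,
in class (d) on $I_2$, and in class (d) or zero on $I_3$. In the fourth row, it
is in class (a) on $I_1$, in class (a) or zero on $I_2$, and zero on $I_3$. In
each case \eqref{eq:pointwise} is an equality. So the coupling that defines
$C_s$ attains equality in \eqref{eq:dual} almost surely. The expectation of the
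right side of \eqref{eq:dual} is the same for all signed couplings, and
\eqref{eq:support} follows.

\emph{The case of equality.}
If a signed coupling attains equality in \eqref{eq:support}, then
\eqref{eq:pointwise} is almost surely an equality for almost every $t$. Taking
expectations and using $\E|Z_i(t)|=1-t$ gives, for almost every $t$,
\[
 \varphi_Q(t)=(1-t)\sum_i\lambda_i(t)+\PP(F)(3u-2)\one\{t<1-2s\}
 +\PP(F^c)\,u\,\one\{t<s\}.
\]
The continuous function $\varphi_Q$ is thus affine on $I_1$, $I_2$ and $I_3$,
with slopes $2u-2$, $u-2$ and $-1-u/2$. For $0<s<1/3$, all three intervals have
positive length and $u>2/3$, so consecutive slopes differ.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Sufficiency of \eqref{eq:margins}--\eqref{eq:entries} was shown after
Definition~\ref{def:grid}. We prove necessity.

\emph{Reduction to mixtures.}
Put $m=5^{d^2}$, and let $\mathcal M\subseteq\G_d$ be the set of matrices of
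grid copulas with $m$ cells. It is compact, since \eqref{eq:entries} is
continuous in the grid and in the law of $(S,K)$, and these range over a
compact set. Its convex hull is therefore compact as well. By
\eqref{eq:objective} and Proposition~\ref{prop:domination}, every linear
function has the same maximum over $\mathcal M$ as over $\G_d$. Compact convex
sets are determined by these maxima, so $\G_d$ is the convex hull of
$\mathcal M$.

\emph{A single grid.}
Let $\Gamma\in\G_d$. By Carath\'eodory's theorem, $\Gamma$ is attained by a
mixture of at most $\binom d2+1\le d^2$ grid couplings with $m$ cells each. All
profiles of a grid coupling are affine on its cells. So all profiles of the
mixture are affine on the cells of the common refinement of these grids, which
has at most $d^2m=N$ cells. Lemma~\ref{lem:interpolation} gives a grid coupling
on the refinement with the same profiles, and hence with the same matrix
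$\Gamma$. This proves necessity.

\emph{Semialgebraicity.}
Compactness and convexity of $\G_d$ were noted in Section~\ref{sec:profiles}.
The criterion is a finite system of polynomial equations and inequalities with
integer coefficients, in the entries of $\Gamma$, the $t_k$ and the
probabilities of $(S,K)$. By the Tarski--Seidenberg theorem \cite{BCR}, the
projection of its solution set to the coordinates $\Gamma_{ij}$ is
semialgebraic, and its solvability for a given rational $\Gamma$ is decidable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

\begin{proof}
Since $\X$ is $H$-invariant, it suffices to consider ordered vectors $x$.

\emph{Necessity.}
Let $x\in\X$. The first inequality in \eqref{eq:three} is
Lemma~\ref{lem:linear}. If $x_1\le2/9$, choose $s$ with $p_1(s)=x_1$. Then
\eqref{eq:support} and \eqref{eq:psi-p} give $x_2+x_3\le\psi(x_1)$. If
$x_1>2/9$, take $s=1/3$. Then $u=1$, and \eqref{eq:support} reads
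$x_1+x_2+x_3\le4/3$, which is the required inequality.

\emph{A rearrangement inequality.}
The ordered vectors form the convex cone generated by
\[
 v^{(1)}=(1,1,1),\qquad v^{(2)}=(0,0,1),\qquad v^{(3)}=(-1,1,1).
\]
If $x$ is ordered and $h\in H$, then
$\langle v^{(l)},hx\rangle\le\langle v^{(l)},x\rangle$ for $l=1,2,3$. For $l=2$
this is clear. For $l=1$ and $l=3$, the left side is a sum
$\pm x_1\pm x_2\pm x_3$ with an even or an odd number of minus signs,
respectively. The claim then follows because $x_1$ is the smallest coordinate
and any two coordinates have a nonnegative sum. Consequently,
\begin{equation}\label{eq:rearrangement}
 \langle w,hx\rangle\le\langle w,x\rangle
 \qquad\text{for all ordered $w,x$ and all $h\in H$.}
\end{equation}

\emph{Sufficiency.}
Let $x$ be ordered and satisfy \eqref{eq:three}. Since $x_1+x_2\ge0$, we have
$x_3\le1$ and hence $x_1\ge-1$. Put $\delta=x_1+x_2+x_3-1$. By \eqref{eq:psi}
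and \eqref{eq:psi-p}, the function $y\mapsto y+\psi(y)$ increases strictly on
$[-1,2/9]$ and equals $4/3$ from then on. Thus $\delta\le1/3$, and we can
choose $s\in[0,1/3]$ with $2s-3s^2=\max(\delta,0)$. We claim that
\begin{equation}\label{eq:majorize}
 \langle v^{(l)},x\rangle\le\langle v^{(l)},p(s)\rangle,\qquad l=1,2,3.
\end{equation}
If $\delta\le0$, then $p(s)=(-1,1,1)$. The three inequalities read
$x_1+x_2+x_3\le1$, $x_3\le1$ and $-x_1+x_2+x_3\le3$, and they all hold. Now let
$\delta>0$. For $l=1$, both sides equal $1+\delta$. For $l=2$, the first
inequality in \eqref{eq:three} gives $x_3\le1-\delta=p_3(s)$. The second
inequality gives
\[
 x_1+\psi(x_1)\ge1+\delta=p_1(s)+\psi(p_1(s)),
\]
so $x_1\ge p_1(s)$. Therefore
$\langle v^{(3)},x\rangle=1+\delta-2x_1\le1+\delta-2p_1(s)
=\langle v^{(3)},p(s)\rangle$. This proves \eqref{eq:majorize}.

Write an arbitrary $w\in\R^3$ as $w=hw^*$ with $w^*$ ordered and $h\in H$. By
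\eqref{eq:rearrangement} and \eqref{eq:majorize},
\[
 \langle w,x\rangle=\langle w^*,h^{-1}x\rangle\le\langle w^*,x\rangle
 \le\langle w^*,p(s)\rangle=\langle w,h\,p(s)\rangle .
\]
Hence $x$ lies in the convex hull of the $H$-orbit of $p(s)$. The vectors
attained on the fixed grid $(0,s,1-2s,1)$ form a convex $H$-invariant set that
contains $p(s)$. So $x$ is attained on this grid. This proves sufficiency and
both remaining assertions.
\end{proof}

\subsection{Proofs of the four consequences}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:position}]
By Theorem~\ref{thm:three}, the $3\times3$ matrix with off-diagonal entries
$-4/9$ lies in $\G_3$. It does not lie in $\Cut_3$, where the three entries sum
to at least $-1$. The matrix with off-diagonal entries $-1/2$ lies in $\Ell_3$
but not in $\G_3$. Appending an identity block, which corresponds to adding
independent variables, extends both examples to $d>3$.

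The image of the ordered part of $\X$ under $x\mapsto(x_1,x_2+x_3)$ lies on or
below the graph of $\psi$. By \eqref{eq:psi-p}, it contains the strictly
concave part of that graph over $[-1,2/9]$. So $\G_3$ is not a polytope, and
neither is $\G_d$, which projects onto it.

For the volume, we slice the ordered part of $\X$ at $x_1=y\in[-1,4/9]$. The
conditions $|y|\le x_2\le x_3$ and $x_2+2x_3\le2-y$ define a triangle of area
$\frac34\{(2-y)/3-|y|\}^2$. The integral of this area over $[-1,1/3]$ is
$40/243$. For $y\le1/3$, the condition $x_2+x_3\le\psi(y)$ removes a corner of
area $\frac34\{2(2-y)/3-\psi(y)\}^2$. This equals $s^4/3$ for $y=p_1(s)$, and
$y^2/12$ for $2/9\le y\le1/3$. For $1/3\le y\le4/9$, the linear inequality is
redundant and the slice is a triangle of area $(4-9y)^2/36$. The volume is
therefore
\begin{align*}
 &24\Bigl\{\frac{40}{243}-\int_0^{1/3}\frac{s^4}{3}(6-14s)\de s
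 -\int_{2/9}^{1/3}\frac{y^2}{12}\de y+\int_{1/3}^{4/9}\frac{(4-9y)^2}{36}\de y\Bigr\}\\
 &\qquad=24\Bigl\{\frac{40}{243}-\frac{19}{32805}-\frac{19}{26244}+\frac1{972}\Bigr\}
 =\frac{4792}{1215}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
With probability at least $1-kt$, all coordinates $Z_i(t)$ with $v_i\ne0$ are
nonzero. On that event, $|\langle v,Z(t)\rangle|\ge\gap(v)$. By
Lemma~\ref{lem:rep},
\[
 v^\top\Gamma v=2\int_0^1\E\langle v,Z(t)\rangle^2\de t
 \ge2\gap(v)^2\int_0^{1/k}(1-kt)\de t=\frac{\gap(v)^2}{k}.
\]

For a matrix with constant off-diagonal entry $g$, take $v=(1,\dots,1)$. Then
$d+d(d-1)g$ is at least $0$ for even $d$ and at least $1/d$ for odd $d$. This
is the inequality $g\ge g_d$. For even $d$, equality is attained with one cell
and $S$ uniform among the sign vectors with sum zero. For odd $d$, use the grid
$(0,1/d,1)$ and a uniformly chosen index $I$. Put $K_I=1$ and $S_I=1$. Give the
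other coordinates the label $2$ and uniformly chosen signs with sum zero. This
coupling is exchangeable, and $\langle v,Z(t)\rangle=\one\{A_I>t\}$. Hence
$v^\top\Gamma v=2\,\E A_I=1/d$, so $g=g_d$. Convexity gives all values in
$[g_d,1]$.

Finally, let $v$ have positive integer entries. If
$\langle v,\epsilon\rangle=0$ for a sign vector $\epsilon$, then
$\Gamma=\epsilon\epsilon^\top\in\G_d$ gives $v^\top\Gamma v=0$. Otherwise
\eqref{eq:gap} gives $v^\top\Gamma v\ge1/d$ on $\G_d$. The minimum of
$v^\top\Gamma v$ over $\G_d$ thus decides the NP-complete partition problem
\cite{Karp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
(i) The upper bounds are contained in Theorems~\ref{thm:main} and
\ref{thm:three}. For the lower bound, put $k=\lfloor d/3\rfloor$ and choose
distinct $s_1,\dots,s_k\in(0,1/3)$. The block diagonal matrix with blocks
$\Gamma(C_{s_1}),\dots,\Gamma(C_{s_k})$, completed by an identity block, lies
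in $\G_d$. Suppose that a grid coupling attains it. Apply
Lemma~\ref{lem:support} to the $l$th triple of coordinates. It shows that some
profile of the coupling has corners at $s_l$ and $1-2s_l$. Profiles are affine
on cells, so these $2k$ distinct points of $(0,1)$ belong to the grid. The grid
therefore has at least $2k+1$ cells.

(ii) Let $\sum_{i<j}|w_{ij}|\le1$. By Proposition~\ref{prop:domination}, the
maximum of \eqref{eq:objective} over $\G_d$ is attained by a coupling with a
concave profile $f$. For $a<b$, the product $Z_iZ_j$ differs at the levels $a$
and $b$ only if $\min(A_i,A_j)\in(a,b]$, and then by $1$ in absolute value.
This event has probability at most $2(b-a)$. Hence $|f'_+|\le2$, and the slope
of $f$ drops by at most $4$ in total.

Suppose that the slope drops by $\Delta$ on an interval of length $1/n$. On
that interval, the graph of $f$ lies in the triangle bounded by the chord and
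the two end tangents. This triangle has area at most $\Delta/(8n^2)$. So
Lemma~\ref{lem:interpolation}, applied to the uniform grid, lowers
$2\int_0^1f$ by at most $2\cdot4/(8n^2)=1/n^2$. By homogeneity, the support
function of $\G_d$ exceeds that of $\mathcal P_{d,n}$ by at most
$n^{-2}\sum_{i<j}|w_{ij}|$ in every direction $w$. Thus $\G_d$ is contained in
the sum of $\mathcal P_{d,n}$ and the cube $[-n^{-2},n^{-2}]^{\binom d2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:related}]
Each of these coefficients has the form
\[
 \kappa(U_i,U_j)=\kappa_0+\int_{[0,1)}\E\,\chi(Z_i(t),Z_j(t))\,\omega(\mathrm dt),
\]
where $\chi(-y,-y')=\chi(y,y')$, $\chi(0,0)=0$, and $\omega$ is a nonnegative
measure with $\int(1-t)\,\omega(\mathrm dt)<\infty$. For $\gamma_\nu$, take
$\kappa_0=0$, $\chi(y,y')=yy'$, and for $\omega$ the image of
$\nu(\mathrm dq)/(2q)$ under $q\mapsto1-2q$. For the footrule, the identity
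\[
 2|U_i-U_j|=A_i+A_j-2\,\one\{S_i=S_j\}\min(A_i,A_j)
\]
shows that we can take $\kappa_0=-1/2$, $\chi(y,y')=\one\{y=y'\ne0\}$ and
$\omega(\mathrm dt)=3\de t$.

Since $\chi$ is even, the compatible set of $\kappa$ is the image of the signed
couplings, as in Lemma~\ref{lem:rep}. The integrand is bounded in absolute
value by $2(1-t)$, so the matrix depends on the coupling affinely and weakly
continuously. The grid couplings with $5^{d^2}$ cells form a weakly compact
set, being a continuous image of their compact parameter set. Up to a constant,
each linear function of the matrix equals $\int\varphi_Q\de\omega$ for some
$Q$. It does not decrease when $\varphi_Q$ increases pointwise, so
Proposition~\ref{prop:domination} applies. The first two steps in the proof of
Theorem~\ref{thm:main} now carry over unchanged.
\end{proof}

\end{document}
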